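\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbf p}
\newcommand{\cc}{\mathbf c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{All local limits of the one matrix model\\ with semi-classical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local scaling limits of the hermitian one matrix model with a semi-classical weight of bounded degree. The weight may have root singularities, jumps, essential singularities, hard walls and point masses. Their positions and strengths may vary in any way, as may the size of the matrix, the centre and the scale. Up to finitely many deterministic points, every limit is a determinantal process of interior, edge or exterior type from an explicit list, and every member of the list occurs. The first two types are defined by an extension of Atkin's canonical Riemann--Hilbert problem. We give a necessary and sufficient condition for its solvability, and prove that its exponent at infinity can always be read off from the equilibrium measure. At interior and edge points this extends Atkin's double scaling theorem to all integrable root singularities, to jumps, and to arbitrary scaling regimes.
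\end{abstract}

\tableofcontents

\section{Introduction}

Call a positive Radon measure $\nu$ on $\R$ \emph{semi-classical of degree at most $d$} if
\begin{equation}\label{pearson}
q\,\nu'=s\,\nu
\end{equation}
in the sense of distributions, for real polynomials $q\not\equiv0$ and $s$ of degree at most $d$. On each interval between real zeros of $q$ such a measure has a density $w=c\exp\int s/q$, with a constant $c\ge0$ depending on the interval. It may have atoms at the zeros of $q$. Conversely, every Radon measure of this form is semi-classical, with the pair $(q^2,qs)$. Local integrability forces $(x-b)w(x)\to0$ at each real zero $b$ of $q$. We call $\nu$ a \emph{weight} if it also has infinite support and finite moments.

The eigenvalues of the $N\times N$ matrix model with weight $\nu$ have the law
\[
\frac1Z\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^Nd\nu(x_i).
\]
The process $X=\sum\delta_{x_i}$ is determinantal with respect to $\nu$, with kernel
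\[
K(x,y)=\sum_{j<N}\pi_j(x)\pi_j(y),
\]
where the $\pi_j$ are the orthonormal polynomials. Its mean is the measure $\rho=K(x,x)\nu$.

An affine change of variable preserves the degree. A scaling limit, at any centre and on any scale, is therefore just a limit of the processes $X_n$ attached to a sequence $(\nu_n,N_n)$ of bounded degree. This paper describes all such limits.

\subsection{Motivations}

Many Painlev\'e kernels have been obtained by letting singularities of the weight meet each other or a critical point of the spectrum. Examples are a root singularity at an interior critical point \cite{CKV} or at a soft edge \cite{IKO}, a soft edge meeting a wall \cite{CK}, merging root singularities \cite{CF}, and poles near an edge \cite{ACM,DXZ}. Higher order edges are treated in \cite{CV,CP,DDL}, and the birth of a cut in \cite{Cl,BL}.

Atkin \cite{At} united a large part of this picture in one \emph{canonical model problem}. He proved that it is solvable for a range of parameters, and that it gives the limiting kernel in a class of double scaling limits. His theorem assumes that the root exponents are positive and that the weight has no jumps other than walls. It also assumes that every singularity of the weight and every relevant zero of the spectral curve, anywhere in the spectrum, approaches its limit at a prescribed rate. The interpolating kernel at the birth of a cut is left out.

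These results lead from a chosen regime to a kernel. They do not say whether the list of kernels is complete, although \cite{At} proposes its model problem as a description of every point of the spectrum. For a fixed measure and regularly varying scales, the possible limits were classified by Eichinger, Luki\'c and Woracek \cite{ELW}; the Airy and Painlev\'e kernels lie outside that setting. We prove that a suitable enlargement of Atkin's list is complete.

Our proof uses no parametrices. It combines two known tools. One is the compactness of normalised Herglotz functions, used for universality problems in \cite{Lu,ELS,ELW} and resting on de Branges' theory \cite{dB}. The other is the linear differential equation for semi-classical orthogonal polynomials, which goes back to Laguerre; see \cite{Ma,TW,BEH}. The point is that this equation survives in every limit, and that positivity then determines its Stokes structure. The limit is so rigid that estimates with logarithmic errors identify it exactly. For those estimates we use the standard discretisation of a logarithmic potential, as in \cite{To}.

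\subsection{Statement of results}

We prove three things.
\begin{enumerate}
\item The canonical problem is solvable exactly for an explicit set of data.
\item The limits of semi-classical models of bounded degree are the canonical ensembles, up to finitely many deterministic points.
\item The equilibrium measure decides whether a limit is of edge or interior type, and then determines its exponent.
\end{enumerate}

\subsubsection{The canonical RH problem}

\begin{definition}
A semi-classical measure $\nu$ is \emph{moderate} if $w\not\equiv0$ and $s/q=\gamma/z+O(z^{-2})$ at infinity, for some $\gamma\in\R$. Near each of $\pm\infty$ the density is then either zero or comparable to $|x|^\gamma$.
\end{definition}

\begin{definition}
An \emph{exponent} is a non-zero function on the closed upper half plane of one of the forms
\[
\xi(z)=-iP(z),\ \ P(0)=0\quad(\emph{interior type}),\qquad
\xi(z)=(\pm z)^{1/2}P(z)\quad(\emph{edge type}),
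\]
where $P$ is a real polynomial and the root is principal. Put
\[
h(x+iy)=\Re\xi(x+i|y|),\qquad D_\xi(x)=-\frac1\pi\frac{d}{dx}\Im\xi(x+i0).
\]
Then $\Delta h=2\pi D_\xi(x)\,dx$ away from the origin. On each of the half-lines $\R_\pm$ exactly one of $h$ and $D_\xi$ vanishes identically. The half-line is \emph{oscillatory} if $h$ does.
\end{definition}

Let $\nu$ be moderate and $\xi$ an exponent. Write $S_R(z)=\int_{(-R,R)}(z-x)^{-1}d\nu(x)$.

\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y=(\p\ \ \cc):\C\setminus\R\to\C^{2\times2}$ is analytic, and $\det Y=1$.
\item[(b)] The column $\p$ is entire. For each $R$, the function $\cc-\p S_R$ extends analytically to $|z|<R$.
\item[(c)] $Y(z)\,|z|^{\gamma\sigma_3/2}e^{-h(z)\sigma_3}=o(|z|^{1/2})$ as $z\to\infty$, where $\sigma_3=\operatorname{diag}(1,-1)$.
\end{itemize}
Condition (b) contains the jump $\cc_+-\cc_-=-2\pi i\,w\p$ and the behaviour at every singular point. The associated kernel is
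\begin{equation}\label{kernel}
K_{\nu,\xi}(z,\zeta)=\frac{\det[\p(z),\p(\zeta)]}{z-\zeta}.
\end{equation}

\begin{definition}
The pair $(\nu,\xi)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] Near the infinite end of each oscillatory half-line, $D_\xi>0$ and $w>0$.
\item[(ii)] Near the infinite end of a non-oscillatory half-line, either $h\to-\infty$ or $w=0$.
\end{itemize}
\end{definition}

In the interior case $P$ must thus have odd degree and positive leading coefficient. For $\xi=z^{1/2}P$ with $\deg P=k+1$, the leading coefficient must have sign $(-1)^{k+1}$, and for odd $k$ the support of $\nu$ must be bounded above.

\begin{definition}\label{canonical}
A \emph{canonical ensemble} is a determinantal process with respect to a semi-classical measure $\nu$, with one of the following kernels.
\begin{itemize}
\item \emph{Interior} or \emph{edge type}: $K_{\nu,\xi}$ for an admissible pair.
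\item \emph{Exterior type}: the reproducing kernel of the polynomials of degree less than $m$, with the norm
\begin{equation}\label{extnorm}
\|F\|^2=\int|F|^2d\nu+t\,|F_{m-1}|^2.
\end{equation}
Here $m\ge1$, $t\ge0$, and $F_{m-1}$ is the coefficient of $z^{m-1}$. The form is required to be finite and positive definite.
\end{itemize}
\end{definition}

If $\nu$ has at least $m$ points in its support, the exterior kernel is $\sum_{j<m-1}\pi_j(x)\pi_j(y)+\theta\,\pi_{m-1}(x)\pi_{m-1}(y)$ with $0<\theta\le1$. This includes the interpolating kernels at the birth of a cut.

\subsubsection{Definitions for the scaling limit}

Throughout, $\nu_n$ is a sequence of semi-classical weights of degree at most $d$, and $N_n\ge1$ are arbitrary integers. An index $n$ marks the objects attached to $(\nu_n,N_n)$. Convergence of measures is vague convergence to a Radon measure.

The function $W_n=q_n^2w_n$ is continuous and decays faster than any power. The \emph{equilibrium measure} $\mu_n$ is the minimiser of
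\[
-\iint\log|x-y|\,d\mu(x)d\mu(y)-\int\log W_n\,d\mu
\]
among positive measures of mass $N_n$.

\subsubsection{Main theorems}

\begin{theorem}\label{A}
The RH problem for $Y$ is solvable if and only if $(\nu,\xi)$ is admissible. The solution is unique up to a constant left factor in $SL_2(\C)$. The kernel $K_{\nu,\xi}$ is therefore well defined, and it is the kernel of a point process with respect to $\nu$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $X_n$ converges in distribution to a point process. Then the limit has the law of
\[
X+\delta_{b_1}+\dots+\delta_{b_J},
\]
where $X$ is a canonical ensemble and $b_1,\dots,b_J$ are finitely many deterministic points. The measure $\nu$ of $X$ has degree at most $d$, and in the interior and edge cases $\xi=O(|z|^{d+1})$.

Conversely, every canonical ensemble is the limit of a sequence of semi-classical models of bounded degree.
\end{theorem}

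The deterministic points are needed: take $N$ fixed and a Gaussian weight whose variance tends to zero.

\begin{theorem}\label{C}
{\rm(i)} Suppose that $\mu_n\to\mu$ and $\mu(\R)=\infty$. Then there is a unique exponent $\xi$ with
\begin{equation}\label{profile}
\frac{d\mu}{dx}=D_\xi(x)+O(|x|^{-1}),\qquad |x|\to\infty.
\end{equation}
The sequence $X_n$ is tight. Each of its limits is, up to finitely many deterministic points, of interior or edge type with this exponent.

{\rm(ii)} Conversely, suppose that the means $\rho_n$ converge to a measure of infinite mass. Then the $\mu_n$ are locally bounded, and each of their limits has infinite mass.
\end{theorem}

\begin{theorem}\label{D}
In the situation of Theorem \ref{C}{\rm(i)}, suppose that $\nu_n=G_n^2\tilde\nu_n$ on $(-R_n,R_n)$, where $R_n\to\infty$ and
\begin{itemize}
\item $G_n$ is analytic and zero-free in $|z|<R_n$, and positive on the real diameter;
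\item the $\tilde\nu_n$ are semi-classical of bounded degree and converge to a moderate measure $\nu$.
\end{itemize}
Then $(\nu,\xi)$ is admissible, and
\[
G_n(z)G_n(\zeta)K_n(z,\zeta)\longrightarrow K_{\nu,\xi}(z,\zeta)
\]
locally uniformly on $\C^2$. The processes $X_n$ converge to the corresponding canonical ensemble.
\end{theorem}

\begin{remark}
In applications $G_n^2$ collects the factors of the weight that are regular near the observation window. No rate is imposed on what happens elsewhere in the spectrum. Section \ref{sec:ex} derives the extension of the double scaling theorem of \cite{At} at interior and edge points.

At exterior points, Theorem \ref{B} gives the form of every limit. We do not compute the exterior data $(\nu,m,t)$ from the equilibrium problem. For such computations in particular regimes see \cite{Cl,BL,At}.
\end{remark}

\section{Properties of the canonical model problem}

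Put
\[
T_*(z)=\frac{2+|z|}{\min(1,|\Im z|)}.
\]
We use the following observation several times. Given $f\in C_c^\infty(\R\setminus\{0\})$, let $\tilde f(x+iy)=f(x)\chi(y)$, where $\chi\ge0$ is a smooth cut-off equal to $1$ near $0$. Then, as $R\to\infty$,
\begin{equation}\label{test}
u=O(\log T_*)\ \text{ for large }|z|\quad\Longrightarrow\quad \langle\Delta u,\tilde f(\cdot/R)\rangle=O(\log R).
\end{equation}
This follows on moving $\Delta$ to the test function.

\subsection{Uniqueness and necessity}

\begin{lemma}\label{unique}
Two solutions of the RH problem differ by a constant left factor. If a solution exists, then $(\nu,\xi)$ is admissible, and for large non-real $z$
\begin{equation}\label{size}
\log|\p|=h+O(\log|z|),\qquad \log|\cc|=-h+O(\log|z|).
\end{equation}
\end{lemma}

\begin{proof}
By (b), in $|z|<R$ a solution is an analytic matrix times $\left(\begin{smallmatrix}1&S_R\\0&1\end{smallmatrix}\right)$. So $\tilde YY^{-1}$ is entire for any two solutions. By (a) and (c) it is $o(|z|)$, hence constant.

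Since $|\p||\cc|\ge|\det Y|=1$, condition (c) gives \eqref{size}. The function $\log|\p|$ is subharmonic, so \eqref{test} gives $\int f(x/R)D_\xi\,dx\ge-C\log R$ for $f\ge0$. On an oscillatory half-line, $D_\xi$ is asymptotic to a non-zero multiple of $|x|^a$ with $a\ge-1/2$. It is therefore eventually positive. If $w$ vanished near the end of that half-line, $\log|\cc|$ would be subharmonic across it, and the same argument would give the opposite sign. This proves (i).

If $w>0$ near the end of a non-oscillatory half-line, then $2\pi w|\p|=|\cc_+-\cc_-|$ and \eqref{size} give $h\le C\log|x|$ there. Thus $h\to-\infty$, which is (ii).
\end{proof}

\subsection{Examples}\label{sec:known}

For $\nu=dx$, the exponents $-i\pi z$ and $-\frac23z^{3/2}$ give the sine and Airy kernels. The Bessel kernel corresponds to $\nu=|x|^\alpha\chi_{\R_-}dx$ and $\xi=z^{1/2}$.

More generally, let $\Phi$ solve Atkin's problem of interior or edge type with data $(I,B,\tau_b,\tau_\infty)$. Let $\bar w$ be the product of the local factors $[z-b]^{2\hat\alpha_b}\exp(-\sum_j\tau_{b,j}^j(z-b)^{-j}/j)$, $b\in B$. Multiply the second column of $\Phi\bar w^{-\sigma_3/2}$ by $-2\pi i$, and normalise the determinant by a constant. The result solves our problem with $\nu=|\bar w|\chi_I\,dx$ and, up to an irrelevant imaginary constant,
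\[
\xi=-\tfrac{i}{2k+1}\hat P_{2k+1}\qquad\text{or}\qquad \xi=-\tfrac{2}{2k+3}z^{1/2}\hat P_{k+1}.
\]
By Lemma \ref{unique}, his kernel is $\sqrt{w(x)w(y)}K_{\nu,\xi}(x,y)$.

\section{Asymptotic analysis of the RH problem for orthogonal polynomials}\label{sec:lim}

\subsection{Normalisation}

Fix a weight $\nu$ and an integer $N$. Let $\lambda_N$ be the ratio of the leading coefficients of $\pi_{N-1}$ and $\pi_N$. For $g\in SL_2(\R)$ put
\[
\p=\begin{pmatrix}p_1\\p_2\end{pmatrix}=g\sqrt{\lambda_N}\begin{pmatrix}\pi_N\\ \pi_{N-1}\end{pmatrix},\qquad
\cc(z)=\begin{pmatrix}c_1\\c_2\end{pmatrix}=\int\frac{\p(x)\,d\nu(x)}{z-x},\qquad Y=(\p\ \ \cc).
\]
Up to constant factors this is the matrix of Fokas, Its and Kitaev \cite{FIK}. The Christoffel--Darboux formula says that $K$ has the form \eqref{kernel}. As $K(z,\bar z)>0$, the ratio $p_1/p_2$ maps the upper half plane $\C_+$ to itself. We choose $g$ so that it fixes $i$, and set
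\[
E=p_1+ip_2,\qquad \Theta=\frac{p_1-ip_2}{p_1+ip_2},\qquad \omega=\frac{c_1+ic_2}{c_1-ic_2},\qquad \sigma=|\p|^2\nu .
\]
In $\overline{\C_+}$ we have $|E|/\sqrt2\le|\p|\le|E|$, and $|\p|=|E|$ on $\R$. The function $\Theta$ is a Blaschke product with zeros $a_1,\dots,a_N\in\C_+$, one of which is $i$.

For any ordering of the zeros, introduce the Takenaka--Malmquist functions
\[
e_j(z)=\frac{\sqrt{\Im a_j}}{z-\bar a_j}\prod_{l<j}\frac{z-a_l}{z-\bar a_l}.
\]
A telescoping sum gives
\begin{equation}\label{kTheta}
\frac{K(z,\bar\zeta)}{E(z)\overline{E(\zeta)}}
=k_\Theta(z,\zeta):=\frac{1-\Theta(z)\overline{\Theta(\zeta)}}{-2i(z-\bar\zeta)}=\sum_{j=1}^Ne_j(z)\overline{e_j(\zeta)}.
\end{equation}
The $N$ polynomials $Ee_j$ thus form an orthonormal basis of the polynomials of degree less than $N$. Equivalently, the $e_j$ are orthonormal in $L^2(\sigma)$. The zero at $i$ gives
\begin{equation}\label{poisson}
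\int\frac{d\sigma}{1+x^2}=1,\qquad 1-|\Theta(z)|^2\ge\frac{4\Im z}{|z+i|^2}\quad(z\in\C_+),
\end{equation}
the second by the Schwarz lemma.

Let $\tau=\pi^{-1}k_\Theta(x,x)\,dx$. This is the sum of the Poisson measures of the points $a_j$, and $\pi\tau(J)$ is the angle through which $\p$ turns over an interval $J$. Moreover
\begin{equation}\label{Epot}
\log|E(x+i|y|)|=\int\log|x+iy-t|\,d\tau(t)+\text{const}.
\end{equation}

\begin{lemma}\label{ident}
In $\C_+$ we have $\det Y=1$, $|\omega|\le1$, and
\begin{equation}\label{cform}
E\,(c_1-ic_2)=\frac{-2i}{1-\Theta\omega},\qquad
\p\cdot\cc=-i\,\frac{1+\Theta\omega}{1-\Theta\omega}=\beta+\int\frac{d\sigma(x)}{z-x},
\end{equation}
where the dot product is bilinear and $\beta\in\R$. For $f\in C_c^\infty(\R)$ and $R>0$,
\begin{equation}\label{rhotau}
\Bigl|\int f(x/R)\,d(\rho-\tau)\Bigr|\le C_f,
\end{equation}
where $C_f$ depends only on $f$.
\end{lemma}

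\begin{proof}
First, $\det Y=\int K(z,x)\,d\nu(x)=1$. Let $u(x)=1/(z-x)$, and let $\mathcal P$ be the projection in $L^2(\nu)$ with kernel $K$. Insert $x-y=(z-\bar z)-(z-x)+(\bar z-y)$ in
\[
\det[\cc(z),\cc(\bar z)]=\iint\frac{(x-y)K(x,y)}{(z-x)(\bar z-y)}\,d\nu(x)d\nu(y).
\]
This gives $\Im(c_1\bar c_2)/\Im z=\|\mathcal Pu\|^2-\|u\|^2\le0$, that is, $|\omega|\le1$. The expressions involving $\Theta\omega$ in \eqref{cform} are algebraic consequences of $\det Y=1$.

The components of $\p$ are orthogonal to the polynomials of degree at most $N-2$. This gives the last equality in \eqref{cform}. Since $K(x,x)=\det[\p'(x),\p(x)]$, it also gives
\[
\int\frac{d\rho(x)}{z-x}=\det[\p'(z),\cc(z)]=\frac{E'}E-\frac{\Theta'\omega}{1-\Theta\omega}.
\]
Here $E'/E=\int d\tau(x)/(z-x)$. By the Schwarz--Pick inequality the last term is at most $|\Theta'|/(1-|\Theta|)\le1/\Im z$ in modulus. Now \eqref{rhotau} follows from the Cauchy--Pompeiu formula applied to $(f(x)+iyf'(x))\chi(y)$, whose $\bar\partial$-derivative is $O(|y|)$. The estimate is invariant under dilation.
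\end{proof}

\subsection{The differential equation}

\begin{lemma}
There is a real traceless polynomial matrix $B$ of degree at most $d$ such that
\begin{equation}\label{lax}
qY'=BY-\tfrac s2\,Y\sigma_3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\int d\nu(x)/(z-x)$. Testing \eqref{pearson} against $1/(z-x)$ shows that $qS'-sS$ is a polynomial. We have $Y=Y_0\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$, with $Y_0$ a real polynomial matrix of determinant $1$. Hence
\[
B:=qY'Y^{-1}+\tfrac s2Y\sigma_3Y^{-1}=qY_0'Y_0^{-1}+Y_0\begin{pmatrix}s/2&qS'-sS\\0&-s/2\end{pmatrix}Y_0^{-1}
\]
is a traceless polynomial matrix. In a sector around the positive imaginary axis, $Yz^{-N\sigma_3}$ tends to an invertible matrix. So $B=O(|z|^d)$.
\end{proof}

\subsection{Passage to the limit}

For the rest of Section \ref{sec:lim} we assume that the $\tau_n$ are locally bounded. By \eqref{rhotau} this is equivalent to local boundedness of the $\rho_n$. We pass to subsequences freely, and from now on symbols without an index denote limits.

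A zero with $|a|<R$ contributes at least $1/2$ to $\tau_n([-2R,2R])$. So $\Theta_n$ has boundedly many zeros in each disc, and we may assume that they converge. Call a zero \emph{collapsing} if its limit is real. Let $b_j$ be these real limits, with multiplicity.

If $|z|\le R/2$, the factors of $\Theta_n$ with $|a|\ge R$ contribute to $\Theta_n'/\Theta_n$ at most
\[
8\sum_{|a|\ge R}\frac{\Im a}{|a|^2}\le \frac CR\,\tau_n([-R/2,R/2]).
\]
We may therefore assume that $\Theta_n\to\Theta$ in $\C_+$, where $\Theta$ is meromorphic in $\C$, unimodular on $\R$, and vanishes at $i$. Once the factors of the collapsing zeros in $|z|<R$ are deleted, the convergence is uniform near $[-R/2,R/2]$. In particular
\begin{equation}\label{taulim}
\tau_n\to\pi^{-1}k_\Theta(x,x)\,dx+\sum\delta_{b_j}.
\end{equation}
We may also assume that $\omega_n\to\omega$ in $\C_+$ and $\sigma_n\to\sigma$.

\begin{lemma}\label{process}
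$X_n$ converges in distribution to $X+\sum\delta_{b_j}$, where $X$ is determinantal with kernel $k_\Theta$ with respect to $\sigma$.
\end{lemma}

\begin{proof}
Let $0\le f<1$ be continuous and supported in $(-R/2,R/2)$. Then
\[
\mathbb E\prod_{x\in X_n}(1-f(x))=\det(I-A_n),\qquad (A_n)_{jl}=\int fe_{n,l}\overline{e_{n,j}}\,d\sigma_n .
\]
The trace norm of $A_n$ is $\int f\,d\rho_n$, which is bounded.

Order the zeros so that the collapsing zeros in $|z|<R$ come last. If $a_{n,j}\to b\in\R$, then by \eqref{poisson} the probability measure
\begin{equation}\label{conc}
|e_{n,j}|^2\sigma_n=\frac{\Im a_{n,j}}{|x-a_{n,j}|^2}\,\sigma_n
\end{equation}
has mass $O(\Im a_{n,j})$ outside any neighbourhood of $b$. Thus $\|(f-f(b))e_{n,j}\|\to0$. Up to $o(1)$ in trace norm, $A_n$ is therefore block diagonal. One block is the diagonal matrix of the values $f(b_j)$.

The other block contributes the Fredholm determinant on $L^2(\sigma_n)$ of $f$ times the projection kernel \eqref{kTheta} of the remaining zeros. This kernel tends to $k_\Theta$ uniformly on the support of $f$. By Hadamard's inequality the Fredholm series converges to that of $fk_\Theta$ on $L^2(\sigma)$. As a limit of projection kernels, $k_\Theta$ is a positive contraction on $L^2(\sigma)$, so it defines a point process \cite{So}. We have proved convergence of the Laplace functionals.
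\end{proof}

Next we construct a limiting matrix $Y$. Choose an entire function $E$ whose zeros are the poles of $\Theta$ and such that $\Theta(z)=\overline{E(\bar z)}/E(z)$. It is determined up to a constant sign and a factor $e^u$ with $u$ real entire. Write $E=p_1+ip_2$ with $p_1,p_2$ real entire. They have no common zero.

Define $\cc$ in $\C_+$ by the first formula in \eqref{cform} and by $c_1+ic_2=\omega(c_1-ic_2)$. Extend it by $\cc(\bar z)=\overline{\cc(z)}$. Put $Y=(\p\ \ \cc)$ and $\nu=\sigma/|\p|^2$. Then
\begin{equation}\label{Yconv}
Y_n\,(E/E_n)^{\sigma_3}\to Y\quad\text{in }\C_+ .
\end{equation}
Hence $\det Y=1$, and \eqref{poisson} gives
\begin{equation}\label{pc}
1\le|\p||\cc|\le\frac{|z+i|^2}{\Im z}\quad(z\in\C_+),\qquad \int\frac{|\p|^2d\nu}{1+x^2}\le1 .
\end{equation}
By \eqref{kTheta}, the process $X$ has the kernel \eqref{kernel} with respect to $\nu$.

\begin{lemma}\label{limODE}
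The matrix $Y$ satisfies conditions {\rm(a)} and {\rm(b)} for $\nu$. There are a real polynomial $q$ and a real traceless polynomial matrix $B$, of degree at most $d$ and not both zero, and a real entire function $s$, such that \eqref{pearson} and \eqref{lax} hold. If $q=0$, then $s$ is a non-zero polynomial of degree at most $d$ and $\Theta$ is rational. The number of points $b_j$ is finite.
\end{lemma}

\begin{proof}
By \eqref{cform}, $-\p\cdot\cc$ is the limit of the Herglotz functions $-\p_n\cdot\cc_n$, so its measure is $\sigma$. Near the real axis $\p\cdot\p\ne0$, and $\det Y=1$ gives
\[
\cc=\frac{(\p\cdot\cc)\,\p+(-p_2,p_1)^T}{\p\cdot\p}.
\]
This proves (b).

Scale $(q_n,s_n,B_n)$ so that the largest coefficient of the pair $(q_n,B_n)$ has modulus $1$. Let $(q,B)\neq0$ be a limit of this pair. By \eqref{lax}, the matrix $Y_n^{-1}(q_nY_n'-B_nY_n)$ is diagonal. This property is unaffected by a diagonal right factor, so it passes to the limit in \eqref{Yconv}. The limiting diagonal matrix is traceless; call it $-\frac s2\sigma_3$. This gives \eqref{lax}.

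The first column of \eqref{lax} shows that $s$ is real entire, because $\p$ never vanishes. Substitute $\cc=\p S_R+\text{analytic}$ in the second column. We find that $qS_R'-sS_R$ is analytic in $|z|<R$. Its jump across the real axis vanishes, which is \eqref{pearson}.

If $q=0$, then $B=\frac s2Y\sigma_3Y^{-1}$, so $s\ne0$ and $s^2=-4\det B$. Thus $s$ is a polynomial of degree at most $d$. As $\p$ is an eigenvector of $B$ with eigenvalue $s/2$, the ratio $p_1/p_2$ is rational.

Finally, put $e=\p_n/|\p_n|$. Then \eqref{lax} gives
\[
\pi\,\frac{d\tau_n}{dx}=\frac{\det[B_ne,e]}{q_n}.
\]
If $q\ne0$, this is bounded near each point where $q$ does not vanish, so every $b_j$ is a zero of $q$. If $q=0$, let $b$ be a zero neither of $s$ nor of the limit of $q_n/\|q_n\|$. The quadratic form $\det[B(b)e,e]$ is indefinite. Near $b$ the right side is therefore negative for $e$ in some fixed arc of directions. The vector $\p_n$ cannot enter this arc or its opposite, so it turns by at most $\pi-\varepsilon$. By \eqref{taulim}, $b$ is not one of the $b_j$.
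\end{proof}

Replacing $E$ by $Ee^u$ replaces $\nu$ by $e^{-2u}\nu$ and $s$ by $s-2qu'$. We now use this freedom.

\subsection{The rational case}

\begin{lemma}\label{rational}
If $\Theta$ is rational, then $X$ is of exterior type, with $\nu$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $m\geq1$ be the degree of $\Theta$, and take for $E$ a polynomial of degree $m$. The first column of \eqref{lax} shows that $s$ is a polynomial of degree at most $d$. If $q\ne0$, then $\nu$ is semi-classical by \eqref{pearson}. If $q=0$, then $s\nu=0$, so $\nu$ is semi-classical with the pair $(s,-s')$.

Order the zeros of $\Theta_n$ so that the first $m$ tend to the zeros of $\Theta$. For $j\le m$, the functions $(x+i)e_{n,j}(x)$ converge uniformly on $\R\cup\{\infty\}$. On this circle the probability measures $\sigma_n/(1+x^2)$ converge to $\sigma/(1+x^2)+t'\delta_\infty$, for some $t'\ge0$. Passing to the limit in the orthonormality relations, we see that $Ee_1,\dots,Ee_m$ are orthonormal for a norm \eqref{extnorm}. By \eqref{kTheta}, the kernel \eqref{kernel} is the reproducing kernel of this norm.
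\end{proof}

\subsection{The behaviour at infinity}

We use the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Wa}. For a traceless $2\times2$ system $\Psi'=A\Psi$ with rational coefficients, it gives the following alternative.

Either all solutions grow at most polynomially in sectors at infinity, or there is a non-zero polynomial $\xi$ in $z^{1/2}$, without constant term, and a pair of formal solutions
\begin{equation}\label{formal}
e^{\pm\xi(z)}z^{\kappa_\pm}\bigl(v_\pm+O(z^{-1/2})\bigr),\qquad v_\pm\ne0 .
\end{equation}
These are unique up to scalars and order. In the second case, every direction lies in an open sector carrying a basis of solutions $\Psi_\pm$ with the asymptotics \eqref{formal}.

\begin{proposition}\label{stokes}
If $\Theta$ is not rational, then $E$ can be chosen so that $\nu$ is moderate of degree at most $d$ and $Y$ solves the canonical problem for an exponent $\xi=O(|z|^{d+1})$.
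\end{proposition}

\begin{proof}
By Lemma \ref{limODE}, $q\ne0$. Dividing $s$ by $q$ with remainder, we choose $E$ so that $s$ is a polynomial with $\deg s<\deg q$. Then $s/q=\gamma/z+O(z^{-2})$. Put $v=\exp\int s/(2q)$ for large $z$ in $\overline{\C_+}$, so that $|v|\asymp|z|^{\gamma/2}$. The vectors
\[
\psi=v\p,\qquad \varphi=v^{-1}\cc
\]
solve $\Psi'=A\Psi$ with $A=B/q$, and so continue analytically across the real half-lines. If they grew polynomially, $\p$ would be a polynomial and $\Theta$ would be rational. So we have \eqref{formal}, and $A=O(|z|^d)$ gives $\xi=O(|z|^{d+1})$.

The matrix $A$ is real and single valued. The pair $\{\pm\xi\}$ is therefore invariant under $z^{1/2}\mapsto-z^{1/2}$ and under conjugation of the coefficients. Hence $\xi$ is either an exponent or a real polynomial in $z$. Let $\xi_0=bz^a$ be its leading term, and call a ray \emph{generic} if $\Re\xi_0\ne0$ on it.

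\emph{Step 1: a single rate of growth.} On each generic ray, $r^{-a}\log|\psi(rz)|$ tends to $\Re\xi_0(z)$ or to $-\Re\xi_0(z)$ as $r\to\infty$. The same holds for $r^{-a}\log|E(rz)|$. These last functions are harmonic in $\C_+$, since $E$ has no zeros there, and they are locally uniformly bounded above. By Harnack's theorem their limit is harmonic. So the sign is the same on all generic rays in $\C_+$. Choose the sign of $\xi$ to make it $+$. By \eqref{pc}, the corresponding limit for $\varphi$ is $-\Re\xi_0$.

\emph{Step 2: bounds away from the oscillatory half-lines.} We claim that, for large $z\in\overline{\C_+}$,
\begin{equation}\label{bounds}
|\psi|\le C|z|^{\Re\kappa_+}e^{\Re\xi},\qquad |\varphi|\le C|z|^{\Re\kappa_-}e^{-\Re\xi}.
\end{equation}
By compactness it is enough to prove this in a narrow sector around each direction in $[0,\pi]$. Write $\psi=\alpha\Psi_++\beta\Psi_-$ there. If $\beta=0$, the first bound is clear. If $\beta\ne0$, then by Step 1 the sector contains no ray in $\C_+$ with $\Re\xi_0<0$.

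The function $\Re\xi_0$ changes sign across each ray on which it vanishes, and it does not vanish on a non-oscillatory half-line. So, unless the direction is that of an oscillatory half-line, $\beta\neq0$ forces $\Re\xi_0>0$ in a narrow sector. There $\Psi_-$ is negligible, and the first bound follows. The second is proved in the same way.

If $\xi$ were a real polynomial, there would be no oscillatory half-line. Then $\p e^{-\xi}$ would be entire of polynomial growth, and $\Theta$ would be rational. So $\xi$ is an exponent, and at least one half-line is oscillatory.

\emph{Step 3: an oscillatory half-line.} Reflection in this half-line exchanges the two formal solutions. Hence $\Re\kappa_+=\Re\kappa_-=:\kappa$. In a narrow sector just above the half-line, $\Re\xi$ eventually has a constant sign, that of $D_\xi$.

If this sign were negative, Step 1 would give $\psi=\alpha\Psi_+$. A component of $\p(x)$ would then be non-zero with continuous argument $\Im\xi(x)+O(\log|x|)$. This is impossible, because $\p$ is real. So the sign is positive. Step 1 now shows that $\varphi$ is a multiple of $\Psi_-$, and \eqref{bounds} holds in this sector too.

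A component of the boundary value $\cc_+(x)$ has modulus comparable to $|x|^{\kappa+\gamma/2}$. Its argument is $-\Im\xi(x)+c\log|x|+c'+o(1)$. Consequently $|\Im\cc_+|\ge C^{-1}|x|^{\kappa+\gamma/2}$ on a fixed proportion of every large dyadic interval. By (b),
\[
\Im\cc_+=-\pi w\p .
\]
So $w$ does not vanish near the end of the half-line, $\nu$ is moderate, and $w\asymp|x|^\gamma$ there. It follows that $|\p|^2w\ge C^{-1}|x|^{2\kappa}$ on a fixed proportion of every large dyadic interval. The integral bound in \eqref{pc} forces $\kappa<1/2$. Now \eqref{bounds} and its reflection give condition (c).
\end{proof}

\section{Comparison with the equilibrium problem}

\subsection{Approximate equilibrium measures}

For a non-empty set $Z_n\subset\R$ of at most $L$ points, put
\[
T(z)=\frac{2+|z|}{\min(1,\operatorname{dist}(z,Z_n))},\qquad \Pi(z)=\prod_{a\in Z_n}\frac{z-a}{1+|a|}.
\]
Then
\begin{equation}\label{Pi}
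2\le T\le T_*,\qquad T^{-L}\le|\Pi|\le(2+|z|)^{L+1}/T .
\end{equation}
Suppose that $Z_n$ contains the real parts of the zeros of a polynomial of bounded degree whose largest coefficient has modulus $1$. Factoring it shows that its modulus lies between $T^{-C}$ and $T^C$.

\begin{definition}\label{approx}
Let $\mu_n$ be compactly supported measures with continuous potentials $U_n=\int\log|z-t|\,d\mu_n(t)+\text{const}$. We call them \emph{approximate equilibrium measures} if there are a constant $L\ge2$, sets $Z_n$ as above, and unions $\Sigma_n$ of bounded components of $\R\setminus Z_n$, such that
\begin{itemize}
\item[(E1)] $|\mu_n(\R)-N_n|\le L$, $\ \mu_n(\R\setminus\Sigma_n)\le L$, and $\mu_n\le T^Ldx$;
\item[(E2)] $\nu_n\le T^Le^{-2U_n}dx$ on $\R\setminus Z_n$;
\item[(E3)] $w_n\ge T^{-L}e^{-2U_n}$ on $\Sigma_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{trueeq}
The equilibrium measure has the density $\sqrt{(Q_n)_-}/(\pi|q_n|)$, where $Q_n$ is a real polynomial of degree at most $2d$ and the subscript denotes the negative part. If $\mu_n\to\mu$ with $\mu(\R)=\infty$, then the $\mu_n$ are approximate equilibrium measures. In that case $Q_n$ is bounded when $q_n$ is normalised.
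\end{lemma}

\begin{proof}
The support of $\mu_n$ is a compact subset of $\{W_n>0\}$ \cite[Theorem I.1.3]{ST}. Near it $W_n$ is analytic. Following \cite{DKM}, vary $\mu_n$ along the real and imaginary parts of the vector field $1/(z-t)$. With $V=W_n'/W_n=(s_n+2q_n')/q_n$, this gives
\[
\Bigl(\int\frac{d\mu_n(t)}{z-t}\Bigr)^2+\int\frac{V(t)\,d\mu_n(t)}{z-t}=0 .
\]
Therefore the spectral curve
\begin{equation}\label{curve}
y_n(z)=\int\frac{d\mu_n(t)}{z-t}+\frac{V(z)}2\quad\text{satisfies}\quad
y_n^2=\frac{V(z)^2}{4}+\int\frac{V(z)-V(t)}{z-t}\,d\mu_n(t)=\frac{Q_n}{q_n^2}.
\end{equation}
Stieltjes inversion gives the density. In particular $U_n$ is continuous. With a suitable additive constant, the variational conditions read
\begin{equation}\label{EL}
e^{2U_n}W_n\le1\ \text{ on }\R,\qquad e^{2U_n}W_n=1\ \text{ on }\operatorname{supp}\mu_n .
\end{equation}

Normalise $q_n$ to have largest coefficient of modulus $1$. Suppose that $\|Q_n\|\to\infty$ along a subsequence, with $Q_n/\|Q_n\|\to Q$ and $q_n\to q$. On a compact interval where $Qq\ne0$, the density either vanishes eventually or tends to infinity. The second case is excluded by the convergence of $\mu_n$. So $\mu$ has finite support, contrary to $\mu(\R)=\infty$.

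Thus $Q_n$ is bounded. Let $Z_n$ consist of the real parts of the zeros of $q_nQ_n$, and put $\Sigma_n=\{Q_n<0\}\setminus Z_n$. Then (E1) holds, and \eqref{EL} gives (E2) and (E3).
\end{proof}

\subsection{The size of the kernel}

\begin{proposition}\label{compare}
Let $\mu_n$ be approximate equilibrium measures converging to a measure $\mu$ of infinite mass. Then, along a subsequence and uniformly in $n$ and $z\in\C\setminus\R$,
\begin{equation}\label{cmp}
\log|E_n(\Re z+i|\Im z|)|=U_n(z)+O(\log T_*(z)).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kTheta} and \eqref{poisson},
\[
\frac{|E_n|^2}{|z+i|^2}\le K_n(z,\bar z)\le\frac{|E_n|^2}{4\Im z}\qquad(z\in\C_+).
\]
Also $K_n(z,\bar z)$ is the supremum of $|F(z)|^2/\|F\|^2$ over polynomials of degree less than $N_n$, with the norm of $L^2(\nu_n)$. We estimate this supremum from both sides. Assume that the points of $Z_n$ converge in $\R\cup\{\infty\}$, and drop the index $n$ from $U_n$.

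\emph{Preparation.} Put $\delta(z)=T(z)^{-L}$. On the disc of radius $\delta(z)$ about $z$, the function $T$ varies by at most a factor $2$. So (E1) gives
\begin{equation}\label{local}
\int_{|t-z|<\delta(z)}\log\frac{\delta(z)}{|z-t|}\,d\mu_n(t)\le C .
\end{equation}
It follows that if $\mu'\le\mu_n$ has bounded mass, then $\int\log\frac{|z-t|}{|i-t|}\,d\mu'(t)=O(\log T(z))$. Indeed, the ratio is at most $1+|z-i|$, and it is at least $T^{-C}$ when $|z-t|\ge\delta(z)$.

We may thus remove a bounded mass from $\mu_n$, at the cost of enlarging $L$ and changing $U$ by $O(\log T)$. We do so to arrange that $\mu_n$ is carried by $\Sigma_n$ and gives integer mass to each of its components.

For every integer $k$ there is a compact interval, free of limit points of $Z_n$, to which $\mu_n$ eventually gives mass at least $k$. This is because $\mu$ is infinite. The interval lies in one component of $\Sigma_n$. Let $\mu^{(k)}\le\mu_n$ be a measure of mass $k$ on it. Its density is bounded, so its potential is
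\[
U^{(k)}(z)=k\log(2+|z|)+O_k(1).
\]
Since the masses are integers, there are zero-free analytic functions $\mathcal G$ and $\mathcal G_k$ on $\C\setminus\overline{\Sigma_n}$ with moduli $e^U$ and $e^{U^{(k)}}$.

\emph{Upper bound.} Let $\deg F<N_n$ and $\|F\|=1$. For $k$ large, the function $\Phi=F\Pi^L/(\mathcal G\mathcal G_k)$ vanishes at infinity. It is bounded, so it is the Cauchy integral of its jump. By the Cauchy--Schwarz inequality and (E3),
\[
|\Phi(z)|\le\frac1{\pi|\Im z|}\Bigl(\int T^L|\Pi|^{2L}e^{-2U^{(k)}}dt\Bigr)^{1/2}.
\]
By \eqref{Pi} the integral is bounded if $k$ is large. Hence $|F|\le e^UT_*^C$.

\emph{Lower bound.} Let $F_0$ be the monic polynomial with real zeros that has $\lfloor(\mu_n-\mu^{(k)})(x,\infty)\rfloor$ zeros to the right of $x$, for almost every $x$. Its degree is at most $N_n+L-k$. Up to a constant unimodular factor, $\eta=\mathcal G/(\mathcal G_kF_0)$ has argument in $[0,\pi]$ on $\C_+$. So $\log|\eta(z)/\eta(i)|=O(\log T_*)$ with an absolute constant, by the usual bounds for Herglotz functions. A multiple $F_1$ of $F_0$ therefore satisfies
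\begin{equation}\label{F1}
\log|F_1|=U-U^{(k)}+O(\log T_*)\quad\text{off }\R,
\end{equation}
with a constant independent of $k$.

For real $x\notin Z_n$, average over the circle of radius $\delta(x)$ about $x$. By \eqref{local}, the mean of $U$ exceeds $U(x)$ by $O(1)$. The mean of $\log T_*$ is $O(\log T(x))$. Since $\log|F_1|$ is subharmonic,
\[
|F_1(x)|\le C_k\,e^{U(x)}T(x)^{C_0}(2+|x|)^{-k},
\]
with $C_0$ independent of $k$.

Put $F=\Pi^MF_1$, choosing first $M$ and then $k$ large. Then $\deg F<N_n$, and $F$ vanishes on $Z_n$. By (E2) and \eqref{Pi}, $\|F\|$ is bounded. By \eqref{F1} and \eqref{Pi}, $|F|\ge e^UT_*^{-C}$ off the real axis.
\end{proof}

\section{Asymptotics for $K_n$: proofs of the main theorems}

We prove Theorems \ref{C}(i) and \ref{D} for any approximate equilibrium measures. In this generality \eqref{profile} is replaced by
\begin{equation}\label{profile2}
\int f(x/R)\,(d\mu-D_\xi\,dx)=O(\log R)\quad\text{as }R\to\infty,\quad\text{for each }f\in C_c^\infty(\R\setminus\{0\}).
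\end{equation}
On each half-line, $D_\xi$ is a finite sum of powers $|x|^a$ with $a>-1$, and it determines $\xi$. So at most one exponent satisfies \eqref{profile2}. For true equilibrium measures, Lemma \ref{trueeq} shows that the density of $\mu$ has an expansion in powers of $|x|^{-1/2}$ at $\pm\infty$. In that case \eqref{profile2} is equivalent to \eqref{profile}.

\subsection{Proof of Theorem \ref{C}(i)}

Start from an arbitrary subsequence. Jensen's formula, \eqref{Epot} and \eqref{cmp} give, uniformly in $n$ along a further subsequence,
\begin{equation}\label{jensen}
\int_1^R(\tau_n-\mu_n)([-t,t])\,\frac{dt}t=O(\log R),\qquad R\ge2 .
\end{equation}
Thus $\tau_n$ and $\rho_n$ are locally bounded, $X_n$ is tight, and Section \ref{sec:lim} applies.

If $\Theta$ were rational, the limit \eqref{taulim} would be a finite measure, and \eqref{jensen} would make $\mu$ finite. So Proposition \ref{stokes} applies, and gives an exponent $\xi$. The pair is admissible by Lemma \ref{unique}.

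Apply \eqref{test} to \eqref{cmp} and let $n\to\infty$. This shows that $\mu$ and the limit of $\tau_n$ differ by $O(\log R)$ on $f(x/R)$. By \eqref{size}, the limiting function $E$ satisfies $\log|E(x+i|y|)|=h+O(\log|z|)$. Its Laplacian is $2k_\Theta(x,x)\,dx$, so a second application of \eqref{test} gives \eqref{profile2}. In particular $\xi$ does not depend on the subsequence. \qed

\subsection{Proof of Theorem \ref{D}}

Work along a subsequence as above. Write $\nu^*$ for the moderate measure given by Proposition \ref{stokes}, and $(q,s)$ for its pair.

The normalised pairs $(\tilde q_n,\tilde s_n)$ of $\tilde\nu_n$ have a limit $(\tilde q,\tilde s)$, which satisfies \eqref{pearson} for $\nu$. Since $w\not\equiv0$, we have $\tilde q\ne0$. By \eqref{lax}, the vector $\hat\p_n=G_n\p_n$ satisfies
\[
\hat\p_n'=\Bigl(\frac{B_n}{q_n}-\frac{\tilde s_n}{2\tilde q_n}\Bigr)\hat\p_n .
\]
The coefficients converge locally uniformly outside a finite set. Let $\kappa_n=|\hat\p_n(x_0)|$ for a real $x_0$ outside this set. Gronwall's inequality bounds $\hat\p_n/\kappa_n$ on large circles, and the maximum principle bounds it inside them.

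A subsequence of $\hat\p_n/\kappa_n$ thus converges locally uniformly on $\C$. The limit is $\varpi\p$ for a real entire function $\varpi\not\equiv0$. Comparing the two differential equations gives $2\varpi'/\varpi=s/q-\tilde s/\tilde q=O(1/z)$. So $\varpi$ is a polynomial.

Now $\sigma_n=|\hat\p_n|^2\tilde\nu_n$ on $(-R_n,R_n)$, and $\sigma_n\to|\p|^2\nu^*\ne0$. Hence $\kappa_n\to\kappa\in(0,\infty)$, and $\nu^*=\kappa^2\varpi^2\nu$.

Suppose that a zero $a_{n,j}$ collapses. The measure \eqref{conc} equals
\[
\Im a_{n,j}\,\Bigl|\frac{G_nE_n}{x-\bar a_{n,j}}\Bigr|^2\tilde\nu_n .
\]
The quotient is analytic and locally bounded, so this measure tends vaguely to zero. But it tends to a unit point mass. Hence no zero collapses.

By Hurwitz's theorem, a zero of $\varpi$ would be a limit of zeros of both $E_n$ and $\overline{E_n(\bar z)}$. It would then be the limit of a collapsing zero. So $\varpi$ is constant, and $Y(\kappa\varpi)^{\sigma_3}$ solves the canonical problem for $(\nu,\xi)$. Its first column is the limit of $G_n\p_n$.

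This proves convergence of the kernels along the subsequence, and Lemma \ref{process} gives convergence of the processes. By Lemma \ref{unique} the limit does not depend on the subsequence. \qed

\subsection{Proof of Theorem \ref{C}(ii)}

Start again from an arbitrary subsequence and apply Section \ref{sec:lim}. By \eqref{rhotau} the limit of $\tau_n$ is infinite. So $\Theta$ is not rational, $q\ne0$, and there is an oscillatory half-line. Let $Z_n$ consist of $0$ and the real parts of the zeros of $q_n$. Then $\|B_n/q_n\|\le T^L$ for some $L\geq2$, which we also take to be at least $\#Z_n$.

On $\R\setminus Z_n$ the vector $\psi_n=\sqrt{w_n}\,\p_n$ solves $\psi'=(B_n/q_n)\psi$. Its length thus varies by a bounded factor over intervals of length $T^{-L}$. With \eqref{poisson} this gives $|\psi_n|^2\le CT^{L+2}$.

Choose a compact interval $J$ far out on the oscillatory half-line, containing $k$ zeros of $p_1$ in its interior. Let $x_{n,1},\dots,x_{n,k}$ be the zeros of $p_{n,1}$ that tend to them, and put
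\[
F_n=\Pi^Mp_{n,1}\Big/\prod_{j\le k}(z-x_{n,j}).
\]
Take first $M$ and then $k$ large. Then $\deg F_n\le N_n$ and $|F_n|^2W_n\le C$ on $\R$. Near $J$ this bound holds because $\psi_n$ is analytic and bounded in a complex neighbourhood. By \eqref{EL} and the maximum principle,
\begin{equation}\label{ulow}
u_n:=U_n-\log|F_n|\ge-C\quad\text{on }\C .
\end{equation}
The limit $\sigma$ has a positive density on $J$. So $|F_n|^2W_n\ge C^{-1}$ on a subinterval $J'$ free of zeros of $p_1$. Using \eqref{EL} again, we find that $u_n$ and $2U_n+\log W_n$ are both bounded on $J'$.

We claim that the polynomials $Q_n$ of \eqref{curve} are bounded. If not, then along a subsequence $Q_n\to+\infty$ or $Q_n\to-\infty$ on some subinterval of $J'$.
\begin{itemize}
\item In the first case $(2U_n+\log W_n)'=2y_n$ has constant sign and tends to infinity in modulus there. This contradicts the bound just obtained.
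\item In the second case the density of $\mu_n$ tends to infinity. Rescale about an interior point of the subinterval so that this density tends to $1$. By part (i), the rescaled means have limits of infinite mass. This contradicts the local boundedness of $\rho_n$.
\end{itemize}

Off the real axis,
\[
2\partial_zu_n=y_n-\Bigl(\frac{F_n'}{F_n}+\frac{W_n'}{2W_n}\Bigr).
\]
Consider a circle $|z|=r$ avoiding the zeros of $qp_1$ and the limit points of $Z_n$. On it $y_n$ is bounded by the claim, and the bracket is bounded by \eqref{lax}. So the flux of $u_n$ through the circle is bounded. The number of zeros of $F_n$ inside is bounded as well. Hence $\mu_n([-r,r])$ is bounded.

Finally take such a circle through a point of $J'$. On it $u_n=O(1)$. By Jensen's formula and \eqref{ulow}, for all $R>r$,
\[
\int_r^R\bigl(\mu_n([-t,t])-\#\{|z|\le t:F_n(z)=0\}\bigr)\frac{dt}t\ge-C .
\]
Since $p_1$ has infinitely many real zeros, every limit of $\mu_n$ has infinite mass. \qed

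\subsection{Proof of Theorem \ref{A}}\label{sec:exist}

In view of Lemma \ref{unique}, it remains to solve the problem for an admissible pair $(\nu,\xi)$. By reflection we may assume in the edge case that $\xi=z^{1/2}P$. Define in $\C_+$
\[
y_n=\frac{\xi'(z)}{\sqrt{1-z^2/n^2}}\quad\text{(interior)},\qquad y_n=\frac{\xi'(z)}{\sqrt{1+z/n}}\quad\text{(edge)}.
\]
Let $\Gamma_n=[-n,n]$ or $[-n,0]$ respectively. The boundary values of $y_n$ are imaginary on $\Gamma_n$ and real elsewhere. So $y_n$ extends by reflection to $\C\setminus\Gamma_n$, and
\[
y_n(z)=\int_{\Gamma_n}\frac{d_n(t)\,dt}{z-t}-\frac{V_n'(z)}2 .
\]
Here $V_n$ is a real polynomial of bounded degree, and $d_n$ is $D_\xi$ divided by the same square root.

By admissibility there is $R_0$ such that $d_n>0$ and $w\asymp|x|^\gamma$ on the set $\Sigma_n$ of interior points of $\Gamma_n\setminus[-R_0,R_0]$. We also take $R_0$ larger than the moduli of the zeros of $q$. Put
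\[
\nu_n=e^{-V_n}\chi_{[-n,n]}\,\nu,\qquad \mu_n=\chi_{\Sigma_n}d_n\,dx,\qquad N_n=\lfloor\mu_n(\R)\rfloor .
\]
For large $n$ the $\nu_n$ are weights of bounded degree.

The function $\int_{\Gamma_n}\log|x-t|\,d_n(t)\,dt-V_n(x)/2$ has derivative $\Re y_n$. It is therefore constant on $\Gamma_n$, and we normalise the potential so that the constant is $0$. In the edge case its value at $x\in[0,n]$ is $\int_0^xh'(t)(1+t/n)^{-1/2}dt$. By admissibility this is bounded above on the support of $\nu$, uniformly in $n$.

The part of $d_n$ in $[-R_0,R_0]$ has potential $O(\log(2+|x|))$. Thus $2U_n-V_n\le C\log(2+|x|)$ on the support of $\nu_n$, with the matching lower bound on $\Sigma_n$. Let $Z_n$ consist of $0,\pm R_0,\pm n$ and the real zeros of $q$. Then $w\le T^C$, and (E1)--(E3) hold.

The limit of $\mu_n$ is infinite and satisfies \eqref{profile2} with the given $\xi$. Apply Theorem \ref{D} with $G_n=e^{-V_n/2}$ and $\tilde\nu_n=\chi_{[-n,n]}\nu$. Its proof produces a solution of the RH problem, and the point process as the limit of $X_n$. \qed

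\subsection{Proof of Theorem \ref{B}}

For a projection kernel, the variance of the number of points in an interval is at most its mean. So if $\rho_n([-R,R])$ were unbounded, this number would tend to infinity in probability along a subsequence. That is incompatible with convergence in distribution. Hence Section \ref{sec:lim} applies. The first assertion follows from Lemmas \ref{process}, \ref{limODE} and \ref{rational}, Proposition \ref{stokes} and Lemma \ref{unique}.

The converse for the interior and edge types was proved in Section \ref{sec:exist}. For exterior data $(\nu,m,t)$, take $N_n=m$ and
\[
\nu_n=\chi_{[-n,n]}\,\nu+t\,n^{2-2m}\delta_n,
\]
adding $n^{-1}\chi_{[0,1]}dx$ if $\nu$ is purely atomic. These are weights of bounded degree for large $n$, and $\nu_n\to\nu$. Their Gram matrices on the polynomials of degree less than $m$ converge to that of \eqref{extnorm}. The kernels therefore converge locally uniformly. So do the Fredholm series, and hence the processes converge. \qed

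\section{Example applications}\label{sec:ex}

\subsection{The double scaling limit}

Let $N_n=n$, and consider integrable weights
\[
w_n=e^{-nV_n}\chi_{I_n}\Omega_n,\qquad \Omega_n=J_n\,e^{\Lambda_n}\prod_{b\in\mathcal B_n}|x-b|^{2\alpha_b}.
\]
Here $I_n$ is a union of disjoint non-degenerate closed intervals, and $V_n$ is a real polynomial tending to $+\infty$ at the infinite ends of $I_n$. The function $J_n$ is a positive step function, $\Lambda_n$ is real and rational, $\mathcal B_n\subset\C$, and the $\alpha_b$ are real.

Assume that the degrees, the numbers of intervals, steps and points, and the quantities $|\alpha_b|$ and $|\log J_n|$ are bounded. Let $\mu^{V_n}$ be the equilibrium probability measure of $V_n$ on $I_n$. Assume that $\Lambda_n\le C$ on $I_n$. Assume also that $\Lambda_n\ge-C$ outside a bounded number of exceptional intervals of total $\mu^{V_n}$-mass $O(1/n)$.

\begin{corollary}\label{DS}
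Let $x_n\in\R$ and $\delta_n>0$ be arbitrary. Suppose that, in the variable $(x-x_n)/\delta_n$, the measures $n\mu^{V_n}$ converge to a measure $\mu$ of infinite mass, and suitable multiples of $\Omega_n\chi_{I_n}dx$ converge to a moderate measure $\nu$. Then \eqref{profile} defines an exponent $\xi$. With $x=x_n+\delta_nu$ and $y=x_n+\delta_nv$,
\[
\delta_n\sqrt{w_n(x)w_n(y)}\,K_n(x,y)\longrightarrow\sqrt{w(u)w(v)}\,K_{\nu,\xi}(u,v),
\]
locally uniformly for real $u,v$ outside a finite set.
\end{corollary}

\begin{proof}
Work in the rescaled variable. The density of $n\mu^{V_n}$ again has the form in Lemma \ref{trueeq}, with bounded degrees and at most inverse square root singularities. To see this, multiply the vector field used there by the polynomial with simple zeros at the finite endpoints of $I_n$. The argument of that lemma then gives the density bound in (E1), and the expansion of the density of $\mu$ at infinity.

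Include in $Z_n$ the real parts of the points $b$, and the endpoints of $I_n$, of the support and of the exceptional intervals. Let $\Sigma_n$ be the support with $Z_n$ and the exceptional intervals removed. For real $u$, each factor $(|u-b|/(1+|b|))^{2\alpha_b}$ lies between $T^{-C}$ and $T^C$. So the variational conditions for $V_n$ give (E2) and (E3).

Apply Theorem \ref{D} with $G_n$ a multiple of $e^{-nV_n/2}$. The densities $\tilde w_n$ converge locally uniformly outside a finite set, because their logarithmic derivatives do and $\tilde\nu_n\to\nu$.
\end{proof}

Consider an interior or edge point $x_*$ in the setting of \cite{At}, with the pole terms of order one on the microscopic scale and bounded above on the domain. Take $x_n=x_*$ and $\delta_n=n^{-\Delta_{x_*}}$. The exceptional intervals are the microscopic neighbourhoods of the poles, and appropriate scaling gives them mass $O(1/n)$. The exponent $\xi$ consists of the positive powers in the expansion of Atkin's function $\hat\xi$. By Section \ref{sec:known} we recover his kernel.

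Corollary \ref{DS} also allows negative exponents, such as any fixed $\alpha_b>-1/2$ at a simple real point, and any bounded number of jumps. These may merge with each other, with poles and with walls, at a critical point of any order. Theorem \ref{D} covers in addition singularities whose strength grows with $n$.

\subsection{An edge of odd order}

The edge problems of \cite{At} have order $k=-1$ or $k$ even. Odd orders $k\ge1$ are also needed for a complete list. Multicritical hard edges are familiar from chiral matrix models \cite{ADMN}; here is an explicit example. Take
\[
I_n=(-\infty,0],\qquad \Omega_n=1,\qquad V(x)=-\tfrac{32}3x^3-8x^2+4x .
\]
The function $y(z)=16z\sqrt{z(z+1)}$ equals $-V'(z)/2+1/z+O(z^{-2})$ at infinity, and is positive for $z<-1$. So the equilibrium density is
\[
\frac{16}\pi|x|^{3/2}\sqrt{1+x},\qquad -1\le x\le0 .
\]
With $x_n=0$ and $\delta_n=n^{-2/5}$, Corollary \ref{DS} gives the canonical kernel with
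\[
\nu=\chi_{\R_-}dx,\qquad \xi(z)=\tfrac{32}5z^{5/2}.
\]
By \eqref{rhotau}, the mean number of points of this process in $[-R,0]$ is of order $R^{5/2}$. No interior or edge kernel of \cite{At} has this growth.

\end{document}
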